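\documentclass[a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,indentfirst}
\setlist[enumerate,1]{label={(\alph*)}}
\title{The cohomology of toric supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathscr{F}}
\renewcommand{\L}{\mathscr{L}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\B}{\mathscr{B}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\mathbb{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
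\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\begin{abstract}
We determine how far the polyhedral description of line bundle cohomology extends from toric varieties to toric supervarieties. In every odd dimension, the weight multiplicities in the cohomology of equivariant line bundles are governed by linear inequalities, congruences, and polynomial equations. Up to odd dimension three no nonlinear equations are needed, and Hilbert functions are eventually quasi-polynomial. In odd dimension four, sections of ample line bundles on smooth projective toric supervarieties count the solutions of arbitrary bounded Diophantine systems. Moreover, every projective variety over $\QQ$ gives rise to a line bundle whose Hilbert series is rational exactly when the variety has finitely many rational points.
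\end{abstract}

\maketitle

\section{Introduction}

Much of the usefulness of toric varieties comes from the fact that their cohomology can be read off from a fan. Sections of a line bundle are lattice points in a polytope, and by a theorem of Demazure \cite{Demazure} the multiplicity of a weight in any cohomology group is decided by finitely many linear inequalities. The Riemann--Roch problem of computing $k \mapsto \dim H^0(X,\L^k)$ thereby becomes a part of Ehrhart theory. For general varieties this function can be far less regular, as Cutkosky and Srinivas showed \cite{CS}.

In \cite{Jan1}, Jankowski introduced toric supervarieties and asked how much of the toric dictionary carries over to them. He classified the quasinormal ones with one odd dimension by decorated fans, and in \cite{Jan2} he extended the classification to a large class in higher odd dimension. In \cite{Jan3} he computed the Picard groups of supertorus orbit closures in the isomeric supergrassmannian. We take up the next part of the dictionary, the cohomology of line bundles, and find that it is polyhedral exactly up to odd dimension three.

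\begin{itemize}
\item In every odd dimension, and with arbitrary singularities over a normal underlying variety, weight multiplicities are determined by finitely many linear inequalities, congruences, and polynomial equations in the weight and the line bundle (Theorem \ref{GeneralThm}).
\item In odd dimension at most three, linear conditions suffice (Theorem \ref{ThreeThm}). Hilbert series of equivariant line bundles are therefore rational.
\item In odd dimension four, every projective variety $Y$ over $\QQ$ gives a smooth projective toric supervariety $X$ and an equivariant line bundle $\L$ with
$$\dim H^0(X,\L^k) = 8k(k-1)(2k+1)^n + 8 + 8\sum_{y \in Y(\QQ)} \left\lfloor \frac{k}{H(y)^2} \right\rfloor \qquad (k \geq 2),$$
where $n$ is a constant and $H$ is a height function (Theorem \ref{PointsThm}).
\item Up to a factor of $4$, the functions $k \mapsto \dim H^i(X,\L_0 \otimes \L^k)$ arising from complete toric supervarieties are precisely the counting functions of polynomially bounded Diophantine systems. All of them occur in odd dimension four (Theorem \ref{CountingThm}).
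\end{itemize}

The source of this behavior is the noncommutativity of supertori. A supertorus acts on the functions of weight $m$ through a Clifford algebra whose quadratic form depends linearly on $m$ (see \cite{GSS}), and cohomology can jump when this form degenerates. We follow Klyachko \cite{Klyachko} in describing equivariant bundles by subspaces of one vector space, and our examples are built by attaching odd directions to rays, as in \cite{Jan2}. Some of them fiber over $\PP^{1|4}$, whose continuous families of line bundles were found by Cacciatori and Noja \cite{CN}.

\subsection{Structure of paper}
Section \ref{BackgroundSection} fixes coordinates and reduces cohomology to linear algebra. Section \ref{GeneralSection} treats arbitrary odd dimension, and Section \ref{ThreeSection} treats odd dimension at most three. In Section \ref{FourSection} we construct a family of toric supervarieties of odd dimension four and compute their sections. In Section \ref{DiophantineSection} we relate this family to Diophantine equations.

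\section{Toric supervarieties}\label{BackgroundSection}

We work over $\kk$, and $\NN$ contains $0$. Notation for fans follows \cite{CLS}, and a ray is identified with its primitive generator. The dimension of a super vector space means its total dimension, and $h^i = \dim H^i$. Line bundles have rank $(1|0)$.

\subsection{Supertori}

A \textbf{supertorus} is an algebraic supergroup $T$ whose underlying group $T_0$ is a central torus. Let $M$ and $N$ be the character and cocharacter lattices of $T_0$, and let $V$ be the odd part of the Lie superalgebra. We pass freely between supergroups and Harish-Chandra pairs, and likewise between their representations \cite{CCF, Masuoka}. Thus $T$ is determined by its bracket, a symmetric bilinear map $B : V \times V \to N_\kk$.

Put $\Lambda = \bigwedge V^*$. Choose a bilinear map $\beta$ with $\beta(v,w)+\beta(w,v) = B(v,w)$, and write $\beta_m = \langle m,\beta\rangle$ and $B_m = \langle m,B\rangle$ for $m \in M$. For $v \in V$, the formula
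\begin{equation}\label{QEq}
Q_v(x^m f) = x^m\big(\partial_v f + \beta_m(v,\cdot) f\big), \qquad m \in M,\ f \in \Lambda,
\end{equation}
defines an odd derivation of $\kk[M]\otimes\Lambda$. On the weight space $x^m\Lambda$ we have
$$Q_vQ_w+Q_wQ_v = B_m(v,w).$$
Together with the $M$-grading, these derivations define an action of $T$ on $\Spec(\kk[M]\otimes\Lambda)$. (Sign conventions are immaterial, since multiplying each $Q_v$ by $\sqrt{-1}$ negates $B$.) The orbit map through $1 \in T_0$ is an isomorphism on underlying varieties and on tangent spaces, and hence is an isomorphism. We may therefore identify $\kk[T]$ with $\kk[M]\otimes\Lambda$ so that translation is given by \eqref{QEq}.

\subsection{Charts}

We use supervarieties in the sense of Sherman \cite{Sherman}. In particular, they are irreducible, separated, and of finite type, and restriction to a nonempty open set is injective on functions. Following \cite{Jan1}, a \textbf{toric supervariety} is a supervariety $X$ with an action of a supertorus $T$ and an equivariant open embedding $T \subseteq X$. Its \textbf{odd dimension} is $\dim V$.

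Throughout, $X$ is assumed \textbf{quasinormal}, meaning that its underlying reduced variety $X_0$ is normal. Then $X_0 = X_\Sigma$ for a fan $\Sigma$, and we call $X$ \textbf{complete} if $\Sigma$ is. For $\sigma \in \Sigma$, the open subscheme $U_\sigma$ lying over $\Spec \kk[S_\sigma]$ is affine (\cite{Jan1}, Section 3). Its coordinate ring $R_\sigma$ is a finitely generated $T$-stable subalgebra of $\kk[T]$. The nilradical of $R_\sigma$ is its intersection with $\kk[M]\otimes\Lambda^{\geq 1}$, and the quotient is $\kk[S_\sigma]$.

\subsection{Equivariant bundles}\label{BundleSection}

Let $\F$ be a $T_0$-equivariant vector bundle on $X$. Since each $x^m$ is a unit on $T$, we have $\F(T) = \kk[M]\otimes E$, where $E$ is the finite-dimensional $\Lambda$-module of sections of weight $0$. Each $\F(U_\sigma)$ is a graded submodule of $\F(T)$.

\begin{lemma}\label{GeneratorLemma}
Let $\L$ be a $T_0$-equivariant line bundle on $X$. There is a graded isomorphism $\L(T) \cong \kk[T]$ under which $\L(U_\sigma) = x^{u_\sigma}e^{\lambda_\sigma}R_\sigma$ for some $u_\sigma \in M$ and even nilpotent $\lambda_\sigma \in \Lambda$. If $\L$ is $T$-equivariant, the isomorphism can be chosen $T$-equivariant.
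\end{lemma}

\begin{proof}
Modulo the nilradical, $\L(U_\sigma)$ has a homogeneous generator (\cite{CLS}, Proposition 4.2.2). Any even homogeneous lift generates $\L(U_\sigma)$. The case $\sigma = 0$ gives the isomorphism, and every even homogeneous unit of $\kk[T]$ is a scalar multiple of some $x^ue^\lambda$. Finally, a $T$-equivariant bundle on $T$ is trivialized by translating its fiber at the identity.
\end{proof}

Fix $T_0$-equivariant line bundles $\L_1, \dots, \L_\ell$, with data $u_{\sigma,i}$ and $\lambda_{\sigma,i}$ as in the lemma. Write $\L^a = \L_1^{a_1}\otimes\dots\otimes\L_\ell^{a_\ell}$ for $a \in \ZZ^\ell$. The weight $m$ part of $(\F\otimes\L^a)(U_\sigma)$ is $x^m E_\sigma(a,m)$ for a subspace $E_\sigma(a,m) \subseteq E$, and
\begin{equation}\label{TwistEq}
E_\sigma(a,m) = \exp\Big(\sum_i a_i\lambda_{\sigma,i}\Big)\, E_\sigma\Big(0,\ m-\sum_i a_iu_{\sigma,i}\Big).
\end{equation}
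Choose any total order on the cones of $\Sigma$. The weight space $H^i(X,\F\otimes\L^a)_m$ is then the $i$th cohomology of the \v{C}ech complex
\begin{equation}\label{CechEq}
C^i(a,m) = \bigoplus_{\sigma_0<\dots<\sigma_i} E_{\sigma_0\cap\dots\cap\sigma_i}(a,m),
\end{equation}
whose differential is an alternating sum of inclusions.

\section{Weight multiplicities}\label{GeneralSection}

\subsection{Polyhedral and quasi-algebraic sets}

\begin{definition}
A subset of a lattice is \textbf{polyhedral} if it is defined by a finite Boolean combination of affine-linear inequalities and congruences with integer coefficients. It is \textbf{quasi-algebraic} if polynomial equations are also permitted. A function on a lattice is polyhedral (respectively, quasi-algebraic) if it takes finitely many values and its level sets have that property.
\end{definition}

Polyhedral sets are also known as Presburger sets \cite{Woods}. On lattice points, an equation with complex coefficients is equivalent to finitely many equations with integer coefficients and no greater degree, as one sees by choosing a basis of the $\QQ$-span of its coefficients. In particular, complex linear equations define polyhedral sets.

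\subsection{Leading terms}

We keep the notation of Section \ref{BundleSection}. Filter $E$ by the submodules $\Lambda^{\geq j}E$, so that every subspace of $E$ has an associated graded subspace in $\gr E$. Likewise, filter $\F$ by the subsheaves of sections whose restriction to $T$ lies in $\Lambda^{\geq j}\F|_T$. The nilradical raises the filtration degree, so $\gr\F$ is a coherent sheaf on $X_0$.

\begin{lemma}\label{LeadingLemma}
For each $\sigma$, the function $(a,m) \mapsto \gr E_\sigma(a,m)$ is polyhedral.
\end{lemma}

\begin{proof}
The exponential in \eqref{TwistEq} acts trivially on $\gr E$, so we may assume $a=0$. The $\kk[S_\sigma]$-module $(\gr\F)(U_\sigma) = \bigoplus_m x^m \gr E_\sigma(0,m)$ has finitely many homogeneous generators $x^{m_t}f_t$. Then $\gr E_\sigma(0,m)$ is spanned by those $f_t$ for which $m-m_t \in S_\sigma$.
\end{proof}

\begin{lemma}\label{BoundLemma}
Let $X$ be complete and $\L$ a $T_0$-equivariant line bundle. There is a constant $C$ such that $H^i(X,\F\otimes\L^k)_m = 0$ whenever $k \geq 0$ and $\|m\| > C(k+1)$.
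\end{lemma}

\begin{proof}
The associated graded of \eqref{CechEq} computes the weight $m$ cohomology of $\gr(\F\otimes\L^k)$. Let $S \subseteq \NN\times M$ be the set of $(k,m)$ for which this cohomology is nonzero. It suffices to prove the bound on $S$. This set is polyhedral by Lemma \ref{LeadingLemma}, and its fibers over $\NN$ are finite because $X_0$ is complete.

Write $S$ as a finite union of nonempty intersections of a rational polyhedron $P \subseteq \{k \geq 0\}$ with a coset of a finite-index sublattice. If the recession cone of $P$ contained a nonzero vector $(0,m)$, it would contain an integral one, and some fiber of $S$ would be infinite. Hence $\|m\| \leq C(k+1)$ on $P$ for some $C$.
\end{proof}

\subsection{Polynomial bases}

Unlike their leading terms, the spaces $E_\sigma(a,m)$ can take infinitely many values. We now show that they vary piecewise polynomially.

\begin{proposition}\label{BasisProp}
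There is a finite partition of $\ZZ^\ell\times M$ into polyhedral sets such that, on each part, every $E_\sigma(a,m)$ has a basis whose vectors are polynomial functions of $(a,m)$.
\end{proposition}

\begin{proof}
By taking common refinements we may treat one cone at a time. The exponential in \eqref{TwistEq} is polynomial in $a$, so we may also assume $a=0$.

Let $w_1, \dots, w_d$ generate $S_\sigma$, and lift $x^{w_i}$ to an even element $y_i = x^{w_i}e^{\nu_i} \in R_\sigma$, with $\nu_i \in \Lambda$ nilpotent. Since $\gr\F$ is coherent, $\F(U_\sigma)$ is generated over the polynomial ring on $y_1, \dots, y_d$ by finitely many homogeneous elements $g_j = x^{m_j}f_j$. By Macaulay's theorem (\cite{Eisenbud}, Theorem 15.3), there are monomial ideals $I_j$ such that the elements $y^\alpha g_j$ with $y^\alpha \notin I_j$ form a basis of $\F(U_\sigma)$.

For large $c$, membership of $y^\alpha$ in $I_j$ depends only on the numbers $\min(\alpha_i,c)$. Our basis is therefore a finite disjoint union of families
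$$\{y^{\gamma} g_j \mid \gamma \in \alpha+\NN^J\}, \qquad J \subseteq \{1, \dots, d\},$$
a so-called Stanley decomposition. In each family, the $w_i$ for $i \in J$ are linearly independent. Otherwise the family would contain arbitrarily many elements of equal weight, whereas all weight spaces have dimension at most $\dim E$.

The weights of a family thus form a translate of a free monoid, which is a polyhedral set. Each such weight $m$ occurs once, with an exponent $\gamma(m)$ that is affine-linear in $m$. The corresponding vector of $E_\sigma(0,m)$ is $\exp(\sum_i\gamma_i(m)\nu_i)f_j$, which is polynomial in $m$. We finish by partitioning $M$ according to which families contain an element of weight $m$.
\end{proof}

\begin{theorem}\label{GeneralThm}
Let $X$ be a quasinormal toric supervariety, $\F$ a $T_0$-equivariant vector bundle, and $\L_1, \dots, \L_\ell$ $T_0$-equivariant line bundles. For each $i$, the function
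$$(a,m) \mapsto \dim H^i(X,\F\otimes\L^a)_m$$
on $\ZZ^\ell\times M$ is quasi-algebraic.
\end{theorem}

\begin{proof}
On each part of the partition in Proposition \ref{BasisProp}, the terms of \eqref{CechEq} have constant dimension. The rank of a differential is unchanged if we enlarge its target to a direct sum of copies of $E$. It is then the rank of a matrix whose entries are polynomials in $(a,m)$, so it is determined by the vanishing of minors.
\end{proof}

\section{Odd dimension at most three}\label{ThreeSection}

So far we have used only the action of $T_0$. In low odd dimension, the odd vector fields impose strong additional constraints.

\subsection{Left ideals of Clifford algebras}

Let $\dim V = 3$. For a symmetric bilinear form $b$ on $V$, let $\Cl = \Cl(V,b)$ be the algebra generated by $V$ with relations $vw+wv = b(v,w)$. It is filtered by degree, with $\gr\Cl = \bigwedge V$.

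If $W \subseteq V$ is totally isotropic, then $\Cl$ is a free right module over $\bigwedge W$. For $1 \leq j \leq \dim W$, put
$$I_b(W,j) = \Cl\cdot{\textstyle\bigwedge^j} W.$$
This left ideal has dimension $4$ if $W$ is a line. If $W$ is a plane, it has dimension $6$ for $j=1$ and dimension $2$ for $j=2$. Its associated graded is $\bigwedge V \wedge \bigwedge^j W$, which determines $(W,j)$.

\begin{lemma}\label{CliffordLemma}
Let $I$ be a $\ZZ/2\ZZ$-graded left ideal of $\Cl$ other than $0$ and $\Cl$.
\begin{enumerate}
\item If $b=0$, then $I = \gr I$ as a subspace of $\bigwedge V$.
\item If $b \neq 0$, then $I = I_b(W,j)$ for a totally isotropic line or plane $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b=0$, then $\bigwedge^3V \subseteq I \subseteq \bigwedge^{\geq1}V$. The even part of $I$ lies in $\bigwedge^2V$, and the odd part is $(I\cap V)\oplus\bigwedge^3V$. This proves (a).

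If $b \neq 0$, then $\Cl$ contains an odd unit, so the even and odd parts of $I$ have a common dimension $d \in \{1,2,3\}$. As $V$ has codimension one in the odd part of $\Cl$, the space $W = I\cap V$ has dimension at least $d-1$. It contains no unit, so it is totally isotropic and $\dim W \leq 2$. For $d = 2,3$, comparing dimensions in $I_b(W,1) \subseteq I$ gives equality.

Now let $d=1$. Let $\tau$ be a nonzero functional on $\Cl$ that kills the elements of degree at most two. The pairing $\tau(cc')$ is nondegenerate, since this is so for $\bigwedge V$. The right annihilator of $I$ equals its orthogonal complement, and so is a graded right ideal of dimension $6$. By the previous paragraph applied to right ideals, it equals $W\cdot\Cl$ for a totally isotropic plane $W$. Hence $I$ lies in the left annihilator of $W$, which is $I_b(W,2)$ by freeness over $\bigwedge W$. Both have dimension $2$.
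\end{proof}

\subsection{Polyhedrality}

\begin{theorem}\label{ThreeThm}
Let $X$ be a quasinormal toric supervariety of odd dimension at most three, and let $\L_1, \dots, \L_\ell$ be $T$-equivariant line bundles. For each $i$, the function
$$(a,m) \mapsto \dim H^i(X,\L^a)_m$$
on $\ZZ^\ell\times M$ is polyhedral.
\end{theorem}

\begin{proof}
Replacing $X$ by $X\times\AA^{0|1}$ doubles every multiplicity, so we may assume $\dim V = 3$. By Lemma \ref{GeneratorLemma}, each $E_\sigma(a,m) \subseteq \Lambda$ is a graded submodule for the action \eqref{QEq} of $\Cl(V,B_m)$.

Fix a nonzero $\Omega \in \Lambda^3$. The operator $Q_v$ is the sum of $\partial_v$ and an operator that raises degree. Hence $c \mapsto c\,\Omega$ is an isomorphism $\Cl(V,B_m) \to \Lambda$ which takes the elements of degree at most $j$ onto $\Lambda^{\geq 3-j}$. The associated graded map is contraction with $\Omega$, and does not depend on $m$. We may thus replace the spaces $E_\sigma(a,m)$ in \eqref{CechEq} by graded left ideals $I_\sigma(a,m) \subseteq \Cl(V,B_m)$. By Lemma \ref{LeadingLemma}, it suffices to work on a polyhedral set $S$ on which every $\gr I_\sigma(a,m)$ is constant.

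On the polyhedral subset of $S$ where $B_m=0$, the complex is constant by Lemma \ref{CliffordLemma}(a). Consider the rest of $S$. By Lemma \ref{CliffordLemma}(b), each $I_\sigma(a,m)$ is there always $0$, always the whole algebra, or always $I_{B_m}(W_\sigma,j_\sigma)$ for a fixed pair $(W_\sigma,j_\sigma)$. It remains to understand the ranks of the differentials.

Let $V' = \sum_\sigma W_\sigma$, and let $\B$ be the vector space of symmetric forms on $V'$ for which every $W_\sigma$ is totally isotropic. For $b \in \B$, define left ideals $I'_\sigma(b) \subseteq \Cl(V',b)$ by the same prescription, using the same pairs $(W_\sigma,j_\sigma)$. Let $r_i(b)$ be the rank of the \v{C}ech map
$$\bigoplus_{\sigma_0<\dots<\sigma_i} I'_{\sigma_0\cap\dots\cap\sigma_i}(b) \longrightarrow \bigoplus_{\sigma_0<\dots<\sigma_{i+1}} \Cl(V',b).$$
Since $\Cl(V,B_m)$ is a free right module over $\Cl(V',B_m|_{V'})$, the $i$th differential of \eqref{CechEq} has rank $2^{3-\dim V'}r_i(B_m|_{V'})$. The form $B_m$ is linear in $m$. It therefore suffices to show that the level sets of $r_i$ are Boolean combinations of linear subspaces of $\B$.

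The function $r_i$ is the rank of a matrix with entries polynomial in $b$. It is invariant under any automorphism of $V'$ that preserves each $W_\sigma$, and in particular under scaling of $b$. Choose a basis of $V'$ from $\bigcup_\sigma W_\sigma$. In this basis the forms in $\B$ have zero diagonal, so $\dim\B \leq 3$.

If $\dim\B \leq 2$, then $r_i$ is constant outside finitely many lines through the origin, and constant on each of these lines minus the origin.

If $\dim\B = 3$, then $V'=V$ and $\B$ consists of all forms with zero diagonal. A vector isotropic for all of them lies on a coordinate axis, so every $W_\sigma$ is an axis. Rescaling the basis vectors multiplies the entries $b_{12},b_{13},b_{23}$ by three arbitrary nonzero scalars. Thus $r_i(b)$ depends only on which of these entries vanish.
\end{proof}

\begin{corollary}\label{QuasiPolyCor}
Let $X$ be complete of odd dimension at most three, and let $\L_0$ and $\L$ be $T$-equivariant line bundles. Then $h^i(X,\L_0\otimes\L^k)$ is a quasi-polynomial in $k$ for $k \gg 0$, and its generating series over $k \geq 0$ is rational.
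\end{corollary}

\begin{proof}
This function counts the points in the fibers over $k$ of the polyhedral set
$$\{(k,m,j) \mid k \geq 0,\ 1 \leq j \leq \dim H^i(X,\L_0\otimes\L^k)_m\}.$$
These fibers are finite, and any such counting function is eventually a quasi-polynomial by \cite{Woods}, Theorem 1.10.
\end{proof}

\section{Odd dimension four}\label{FourSection}

\subsection{The construction}

Let $\Sigma$ be a smooth fan with two rays $\rho_+$ and $\rho_-$ that lie in no common cone. Let $A : M \to \Mat_2(\kk)$ be an additive map. Take $\Lambda = \kk[\xi_1,\xi_2,\eta_1,\eta_2]$ with all four generators odd, and put
$$\omega_m = \sum_{i,j}A(m)_{ij}\,\xi_i\eta_j.$$
Then $\Theta(x^mf) = x^me^{\omega_m}f$ is an automorphism of the superalgebra $\kk[M]\otimes\Lambda$. Consider the derivations $Q_i = \partial_{\xi_i}$ and $Q'_j = \Theta\,\partial_{\eta_j}\Theta^{-1}$. On the weight space $x^m\Lambda$,
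\begin{equation}\label{FieldsEq}
Q'_j = \partial_{\eta_j} + \sum_i A(m)_{ij}\,\xi_i, \qquad \Theta^{-1}Q_i\,\Theta = \partial_{\xi_i} + \sum_j A(m)_{ij}\,\eta_j.
\end{equation}
The $Q_i$ and $Q'_j$ have the form \eqref{QEq}. They make $\kk[M]\otimes\Lambda$ the coordinate ring of a supertorus $T$ of odd dimension four, with $[Q_i,Q'_j] = A(m)_{ij}$ in weight $m$.

For $p \in \ZZ$, let $\Lambda_{\eta\leq p}$ and $\Lambda_{\xi\leq p}$ be the spans of the monomials of degree at most $p$ in the $\eta_j$ and in the $\xi_i$, respectively. For a ray $\rho$, put $F_\rho(m,p) = 0$ if $p<0$, and otherwise
$$F_\rho(m,p) = \begin{cases}
\Lambda_{\eta\leq p} & \text{if } \rho=\rho_+, \\
e^{\omega_m}\Lambda_{\xi\leq p} & \text{if } \rho=\rho_-, \\
\Lambda & \text{if } \rho \neq \rho_\pm.
\end{cases}$$
For a divisor $D = \sum d_\rho D_\rho$ on $X_\Sigma$ and a cone $\sigma$, define
$$L_{D,\sigma} = \bigoplus_{m\in M} x^m \bigcap_{\rho\in\sigma(1)} F_\rho\big(m,\langle m,\rho\rangle+d_\rho\big) \subseteq \kk[T],$$
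and let $R_\sigma = L_{0,\sigma}$. We call a line bundle \textbf{ample} if some positive power defines a closed embedding in a projective superspace.

\begin{proposition}\label{ConstructionProp}
\leavevmode
\begin{enumerate}
\item The superschemes $U_\sigma = \Spec R_\sigma$ glue to a smooth toric supervariety $X(\Sigma,A)$ with supertorus $T$ and underlying variety $X_\Sigma$.
\item The modules $L_{D,\sigma}$ glue to a $T$-equivariant line bundle $\L_D$ extending $\O(D)$, and $\L_D\otimes\L_{D'} \cong \L_{D+D'}$.
\item If $\Sigma$ is complete and $D$ is ample, then $\L_D$ is ample.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend the rays $\rho_1, \dots, \rho_d$ of $\sigma$ to a basis of $N$. Let $e_1, \dots, e_n$ be the dual basis, and put $z_i = x^{e_i}$. Choose $u_\sigma \in M$ with $\langle u_\sigma,\rho_i\rangle = -d_{\rho_i}$ for $i \leq d$.

If $\sigma$ contains neither of $\rho_\pm$, then
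$$R_\sigma = \kk[z_1, \dots, z_d, z_{d+1}^{\pm1}, \dots, z_n^{\pm1}, \xi_1,\xi_2,\eta_1,\eta_2],$$
and this ring is preserved by $\Theta$. If $\rho_1=\rho_+$, then $R_\sigma$ is obtained from it by replacing each $\eta_j$ with $z_1\eta_j$. If $\rho_1=\rho_-$, then $R_\sigma$ is obtained by replacing each $\xi_i$ with $z_1\xi_i$ and applying $\Theta$. In all cases $L_{D,\sigma} = g_\sigma R_\sigma$, where $g_\sigma = x^{u_\sigma}$ in the first two cases and $g_\sigma = \Theta(x^{u_\sigma})$ in the third.

Passing to a face of $\sigma$ amounts to inverting some of the even coordinates. Hence the charts glue to a smooth supervariety over $X_\Sigma$, which is separated because $X_\Sigma$ is. The modules glue to line bundles with the stated restrictions and tensor products.

By \eqref{FieldsEq}, the operators $Q_i$ and $Q_j'$ do not raise the degree in $\eta$, while $\Theta^{-1}Q_i\Theta$ and $\Theta^{-1}Q'_j\Theta$ do not raise the degree in $\xi$. So they preserve every $x^mF_\rho(m,p)$. Thus all $R_\sigma$ and $L_{D,\sigma}$ are $T$-submodules of $\kk[T]$, which completes the proof of (a) and (b).

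For (c), let $\sigma$ be maximal. Then $\langle u_\sigma,\rho\rangle+d_\rho \geq 1$ for $\rho \notin \sigma$, and each $u_\sigma+e_i$ lies in the polytope $P_D$. Consider $g_\sigma^3$ and its products with the coordinates of $U_\sigma$. Their weights $m$ are $3u_\sigma$ or $3u_\sigma+e_i$, so $\langle m,\rho\rangle+3d_\rho \geq 2$ for $\rho\notin\sigma$. Since $F_\rho(m,2) = \Lambda$, they are global sections of $\L_{3D}$. The section $g_\sigma^3$ generates $\L_{3D}$ exactly on $U_\sigma$. As $\sigma$ varies, these sections therefore define an immersion in a projective superspace, which is closed because $\Sigma$ is complete.
\end{proof}

Note that $X(\Sigma,A)$ and the bundles $\L_D$ are defined over the field generated by the entries of $A$.

\subsection{Global sections}

\begin{lemma}\label{SectionLemma}
The space $H^0(X(\Sigma,A),\L_D)_m$ vanishes unless $m \in P_D$. For $m \in P_D$, put
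$$p = \langle m,\rho_+\rangle+d_{\rho_+}, \qquad q = \langle m,\rho_-\rangle+d_{\rho_-}, \qquad r = \rk A(m).$$
Then its dimension is the sum of the coefficients of $t^{p'}u^{q'}$, over $p' \leq p$ and $q' \leq q$, in
$$G_r(t,u) = \big((1+t)(1+u)\big)^{2-r}(2t+2u)^r.$$
\end{lemma}

\begin{proof}
The space is the intersection of the $F_\rho(m,\langle m,\rho\rangle+d_\rho)$ over all rays. This is zero for $m \notin P_D$, and equals $\Lambda_{\eta\leq p}\cap e^{\omega_m}\Lambda_{\xi\leq q}$ otherwise.

After linear changes of the $\xi_i$ and of the $\eta_j$, we may assume $\omega_m = \sum_{i\leq r}\xi_i\eta_i$. Both filtrations of $\Lambda$ are then tensor products of two-step filtrations on the factors $\kk[\xi_i,\eta_i]$. On the $i$th factor, step $0$ of the first filtration is spanned by $1$ and $\xi_i$. Step $0$ of the second is spanned by $1$ and $\eta_i$ if $i>r$, and by $1+\xi_i\eta_i$ and $\eta_i$ if $i \leq r$. The following bases are thus adapted to both filtrations, with the indicated pairs of filtration degrees:
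$$\begin{array}{lll}
i>r: & 1,\ \xi_i,\ \eta_i,\ \xi_i\eta_i & (0,0),\ (0,1),\ (1,0),\ (1,1), \\
i\leq r: & 1,\ \xi_i,\ \eta_i,\ 1+\xi_i\eta_i \qquad & (0,1),\ (0,1),\ (1,0),\ (1,0).
\end{array}$$
Their products form a basis of $\Lambda$ adapted to both filtrations, with generating function $G_r$.
\end{proof}

We apply the lemma to two fans. In each case $M$ has a distinguished summand $\ZZ^n$, and an additive map $A : \ZZ^n \to \Mat_2(\kk)$ is extended by zero on the other summand.

\begin{proposition}\label{BoxProp}
Let $\Sigma$ be the fan of $\PP^1\times(\PP^1)^n$, with $\rho_\pm$ the rays of the first factor. Suppose $P_D = [0,1]\times\Pi$ for a lattice box $\Pi$, and that $A(m) \neq 0$ for all $m \in \Pi\cap\ZZ^n$. Then
$$h^0(X(\Sigma,A),\L_D) = 4\cdot\#\{m \in \Pi\cap\ZZ^n \mid \rk A(m)=1\}.$$
\end{proposition}

\begin{proof}
Each $m \in \Pi\cap\ZZ^n$ gives two weights, with $(p,q) = (1,0)$ and $(0,1)$. The terms of degree at most one are $2t+2u$ in $G_1$, and there are none in $G_2$.
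\end{proof}

\begin{proposition}\label{PowerProp}
Let $S$ be the blowup of $\PP^2$ with rays $(1,0)$, $(1,1)$, $(0,1)$, and $(-1,-1)$. Let $\Sigma$ be the fan of $S\times(\PP^1)^n$, with $\rho_+=(1,0)$ and $\rho_-=(0,1)$. Let $D$ have coefficient $0$ on the first three rays of $S$ and coefficient $1$ on all other rays of $\Sigma$. For $k \geq 2$,
$$h^0(X(\Sigma,A),\L_D^k) = 8k(k-1)(2k+1)^n + 4\sum_{m\in[-k,k]^n\cap\ZZ^n}\big(2-\rk A(m)\big).$$
\end{proposition}

\begin{proof}
The lattice points of $P_{kD}$ are the $(p,q,m)$ with $p,q \geq 0$, $p+q \leq k$, and $m \in [-k,k]^n$. Fix $m$, and let $r = \rk A(m)$. A monomial of $G_r$ of total degree $\delta$ is counted for $\frac12(k-\delta+2)(k-\delta+1)$ pairs $(p,q)$. This formula is valid because $k-\delta \geq -2$.

Since $G_r(t,t) = (1+t)^{4-2r}(4t)^r$, the sixteen values of $\delta$ have mean $2$ and variance $(2-r)/2$. The total contribution of $m$ is therefore $8k(k-1)+4(2-r)$.
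\end{proof}

\begin{example}\label{DivisorExample}
In Proposition \ref{BoxProp}, take $\ZZ^4 = \Mat_2(\ZZ)$ and let $A$ be the inclusion. We obtain a smooth projective toric supervariety $X$ of dimension $(5|4)$, defined over $\QQ$. The boxes
$$m_{11}=1, \qquad m_{22}=k, \qquad 1 \leq m_{12},m_{21} \leq k$$
correspond to a family of line bundles $\L_0\otimes\L^k$. A matrix in such a box is singular when $m_{12}m_{21}=k$. Thus, for $k \geq 1$,
$$h^0(X,\L_0\otimes\L^k) = 4\cdot\#\{\text{positive divisors of } k\}.$$
This is unbounded and $o(k)$, so it is not eventually a quasi-polynomial. Taking products with $\AA^{0|s}$, we see that Theorem \ref{ThreeThm} and Corollary \ref{QuasiPolyCor} fail in every odd dimension greater than three.
\end{example}

\section{Diophantine equations}\label{DiophantineSection}

\subsection{From many equations to one determinant}

Over a large number field, a single $2\times2$ determinant can express a whole system of equations in integers. The device is Kronecker's substitution. Write $\Sym_d(\ZZ)$ for the lattice of symmetric $d\times d$ integer matrices.

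\begin{lemma}\label{EncodingLemma}
Let $Z : \ZZ^n \to \Sym_d(\ZZ)$ and $\lambda_1, \dots, \lambda_e : \ZZ^n\to\ZZ$ be additive maps. There is a number field $K$ and an additive map $A : \ZZ^n \to \Mat_2(K)$ such that, for $r \in \{0,1\}$,
$$\rk A(m) = r \iff \rk Z(m) = r \ \text{ and } \ \lambda_1(m)=\dots=\lambda_e(m)=0.$$
\end{lemma}

\begin{proof}
Let $\hat Z(m)$ be the block diagonal matrix with blocks $Z(m),\lambda_1(m)I_2, \dots, \lambda_e(m)I_2$, and let $c$ be its size. The condition on the right says that $\rk\hat Z(m) = r$.

Let $\Phi$ and $\Psi$ be matrices of indeterminates, of sizes $2\times c$ and $c\times2$. For any $W \in \Mat_c(\QQ)$, the matrix $\Phi W\Psi$ has rank $\min(\rk W,2)$. Its entries have degree at most one in each of the $4c$ indeterminates, and so does its determinant by the Cauchy--Binet formula.

Substitute the numbers $\theta^{2^i}$, for $0 \leq i < 4c$, for the indeterminates, where $\theta$ is algebraic of degree $2^{4c}$. Distinct squarefree monomials become distinct powers $\theta^j$ with $j<2^{4c}$, and these are linearly independent over $\QQ$. The substitution therefore preserves the rank of $\Phi W\Psi$ for every rational $W$. Take $A(m) = \Phi\hat Z(m)\Psi$.
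\end{proof}

\subsection{Rational points}

After a Veronese re-embedding, any projective variety over $\QQ$ is cut out by quadrics \cite{Mumford}. For $y \in \PP^d(\QQ)$ with coprime integer coordinates, write $H(y) = \max_i|y_i|$.

\begin{theorem}\label{PointsThm}
Let $Y \subseteq \PP^d_\QQ$ be cut out by quadrics, and put $n=\binom{d+2}{2}$. There is a smooth projective toric supervariety $X$ of dimension $(n+2\,|\,4)$ and a $T$-equivariant line bundle $\L$, both defined over a number field, such that
$$h^0(X,\L^k) = 8k(k-1)(2k+1)^n + 8 + 8\sum_{y\in Y(\QQ)}\left\lfloor\frac{k}{H(y)^2}\right\rfloor$$
for all $k \geq 2$. The series $\sum_{k\geq0}h^0(X,\L^k)\,t^k$ is rational if and only if $Y(\QQ)$ is finite.
\end{theorem}

\begin{proof}
Identify $\ZZ^n$ with $\Sym_{d+1}(\ZZ)$ using the matrix entries. Write the quadrics as $\lambda_j(yy^{\mathsf T})$ for integral linear forms $\lambda_j$. Apply Lemma \ref{EncodingLemma} with $Z$ the identity map, and take $X$ and $\L = \L_D$ from Proposition \ref{PowerProp}.

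We have $A(m)=0$ only for $m=0$, which contributes the term $8$. An integral symmetric matrix of rank one has the form $c\,yy^{\mathsf T}$, for a unique nonzero integer $c$ and a primitive vector $y$ that is unique up to sign. The largest absolute value of its entries is $|c|H(y)^2$. Hence the number of $m \in [-k,k]^n$ with $\rk A(m)=1$ is $2\sum_{y\in Y(\QQ)}\lfloor k/H(y)^2\rfloor$, and the formula follows.

If $Y(\QQ)$ is finite, the series is clearly rational. Conversely, suppose it is rational. Its coefficients are integers of polynomial growth, so its poles are roots of unity by the theorems of Fatou and Kronecker. The coefficients are thus eventually a quasi-polynomial. Taking first differences, so is
$$g(k) = \#\{y \in Y(\QQ) \mid H(y)^2 \text{ divides } k\}.$$
Let $c$ be a period. For every prime $p \nmid c$ we have $g(cp)=g(c)$, so the polynomial giving $g$ on large multiples of $c$ is constant. Every point of $Y(\QQ)$ is counted by $g(j!)$ once $j$ is large. Therefore $Y(\QQ)$ is finite.
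\end{proof}

\begin{example}
If $Y$ is an elliptic curve, the Hilbert series of $(X,\L)$ is rational exactly when $Y$ has Mordell--Weil rank zero. If $Y$ is a smooth curve of genus at least two, rationality of this series is equivalent to Faltings' theorem for $Y$ over $\QQ$.
\end{example}

\subsection{Counting functions}

We conclude by describing all functions that occur as dimensions of cohomology.

\begin{definition}
A function $\varphi : \NN\to\NN$ is a \textbf{Diophantine counting function} if there is a finite system of equations $f_j(k,x_1, \dots, x_n)=0$, with $f_j \in \ZZ[k,x]$, such that for every $k \in \NN$:
\begin{enumerate}[label=(\roman*)]
\item the system has exactly $\varphi(k)$ solutions $x \in \NN^n$, and
\item the coordinates of these solutions are bounded by a fixed polynomial in $k$.
\end{enumerate}
\end{definition}

For instance, by adding slack variables one sees that the number of zeros of any integer polynomial in the box $[0,k]^n$ is such a function. The next lemma is the familiar reduction to quadratic equations, arranged so that products of two variables have size $O(k)$.

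\begin{lemma}\label{DigitLemma}
Let $\varphi$ be a Diophantine counting function. There are $q_0, \dots, q_e \in \ZZ[y_1, \dots, y_d]$ of degree at most two, and a positive integer $C$, such that for every $k \in \NN$ the system
$$q_0(y)=k, \qquad q_1(y)=\dots=q_e(y)=0$$
has exactly $\varphi(k)$ solutions in $\NN^d$, all of which satisfy $y_i^2 \leq C(k+1)$.
\end{lemma}

\begin{proof}
Move the negative terms of each equation to the other side, and introduce a variable for every intermediate sum and product. The new variables are uniquely determined and polynomially bounded. We may thus assume that each equation has one of the forms $x=1$, $x=k$, $x+x'=x''$, or $xx'=x''$.

Introduce $u,c,c' \in \NN$ with $u^2+c=k$ and $c+c'=2u$. These equations have a unique solution, in which $u=\lfloor\sqrt k\rfloor$. The first of them will be $q_0=k$, and elsewhere we substitute $u^2+c$ for $k$. Put $b=u+2$. Since $b^2 \geq k+2$, there is a constant $g$ such that all coordinates of all solutions are less than $b^g$. Replace each old variable $x$ by its base $b$ digits $x_0, \dots, x_{g-1}$, and impose $x_i<b$ using a slack variable.

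Each old equation now reads $\sum_{i=0}^{2g}\delta_ib^i=0$. Here the $\delta_i$ are polynomials of degree at most two in $u$, $c$, and the digits, so $|\delta_i| \leq C'b^2$ for a constant $C'$. The equation holds if and only if there are integer carries $t_i$ with
$$t_0=t_{2g+1}=0, \qquad \delta_i+t_i = b\,t_{i+1} \quad (0 \leq i \leq 2g).$$
The carries are unique, and $|t_i| \leq 2C'b$ by induction. Write $t_i=t_i^+-t_i^-$ with $t_i^\pm \in \NN$ and $t_i^+t_i^-=0$. All equations now have degree at most two, all variables are $O(b)$, and the number of solutions is unchanged.
\end{proof}

\begin{proposition}\label{RealizationProp}
Let $q_0, \dots, q_e \in \ZZ[y_1, \dots, y_d]$ have degree at most two. There is a smooth projective toric supervariety $X$ of odd dimension four, defined over a number field and with $X_0$ a product of projective lines, that carries $T$-equivariant line bundles $\L_0,\L_1,\L_2$ with the following property. For all $a,b \in \NN$, the bundle $\L_0\otimes\L_1^a\otimes\L_2^b$ is ample, and
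$$h^0(X,\L_0\otimes\L_1^a\otimes\L_2^b) = 4\cdot\#\left\{y \in \NN^d \ \middle|\ \begin{array}{l} q_0(y)=a,\ q_1(y)=\dots=q_e(y)=0, \\ y_i^2 \leq b+1 \text{ for all } i\end{array}\right\}.$$
\end{proposition}

\begin{proof}
Write $Z_y = (y_iy_j)_{0 \leq i,j \leq d}$, where $y_0=1$. Choose integral linear forms $\lambda_j$ on $\Sym_{d+1}(\ZZ)$ with $\lambda_j(Z_y)=q_j(y)$. Let $\ZZ^n = \Sym_{d+1}(\ZZ)\oplus\ZZ^3$, with elements $m=(Z,z,\kappa,\kappa')$. Apply Lemma \ref{EncodingLemma} to the matrix $Z$ and the linear forms
$$Z_{00}-z, \qquad \kappa-\kappa', \qquad \lambda_0(Z)-\kappa, \qquad \lambda_1(Z), \ \dots, \ \lambda_e(Z).$$
Let $X = X(\Sigma,A)$ be as in Proposition \ref{BoxProp}, and let $\Pi_{a,b}$ be the box
\begin{gather*}
0 \leq Z_{00} \leq 1 \leq z \leq 2, \qquad a-1 \leq \kappa \leq a \leq \kappa' \leq a+1, \\
0 \leq Z_{ij} \leq b+1 \quad \text{for } (i,j) \neq (0,0).
\end{gather*}
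The divisor with polytope $[0,1]\times\Pi_{a,b}$ is ample and depends affine-linearly on $(a,b)$. By Proposition \ref{ConstructionProp}, it defines an ample bundle of the form $\L_0\otimes\L_1^a\otimes\L_2^b$.

On $\Pi_{a,b}$, the vanishing of the first two linear forms means that $Z_{00}=z=1$ and $\kappa=\kappa'=a$. In particular, $A$ is nowhere zero on the box. A symmetric matrix with entries in $\NN$ and $Z_{00}=1$ has rank one exactly when it equals $Z_y$ for some $y \in \NN^d$, and then $y$ is unique. So the points of the box with $\rk A(m)=1$ correspond bijectively to the solutions in the statement, and Proposition \ref{BoxProp} applies.
\end{proof}

\begin{theorem}\label{CountingThm}
\leavevmode
\begin{enumerate}
\item Let $X$ be a complete quasinormal toric supervariety of any odd dimension, with a $T_0$-equivariant vector bundle $\F$ and a $T_0$-equivariant line bundle $\L$. Then $k \mapsto h^i(X,\F\otimes\L^k)$ is a Diophantine counting function.
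\item Let $\varphi$ be a Diophantine counting function. There is a smooth projective toric supervariety $X$ of odd dimension four, defined over a number field, with $T$-equivariant line bundles $\F$ and $\L$ such that $\F\otimes\L^k$ is ample and
$$h^0(X,\F\otimes\L^k) = 4\varphi(k)$$
for every $k \in \NN$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), the function counts the points in the fibers over $k$ of
$$S = \{(k,m,j) \mid k \geq 0,\ 1 \leq j \leq \dim H^i(X,\F\otimes\L^k)_m\}.$$
This set is quasi-algebraic by Theorem \ref{GeneralThm}, and its fibers are linearly bounded by Lemma \ref{BoundLemma}. We turn its description into a system of equations, adding only variables that are uniquely determined and polynomially bounded.

A congruence becomes an equation once we introduce the quotient and remainder. An equation $g=0$ is equivalent to $-g^2 \geq 0$. For each condition $g \geq 0$ in the description of $S$, introduce $\varepsilon,w \in \NN$ with
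$$\varepsilon^2=\varepsilon, \qquad g=\varepsilon w-(1-\varepsilon)(w+1).$$
Then $\varepsilon$ is the truth value of the condition, so membership in $S$ becomes a polynomial equation in the variables $\varepsilon$. Finally, write every integer variable as $x^+-x^-$ with $x^\pm \in \NN$ and $x^+x^-=0$.

For (b), apply Proposition \ref{RealizationProp} to the system of Lemma \ref{DigitLemma}, with $a=k$ and $b=C(k+1)-1$. That is, take $\F=\L_0\otimes\L_2^{C-1}$ and $\L=\L_1\otimes\L_2^C$.
\end{proof}

\begin{corollary}
For every recursively enumerable set $S \subseteq \NN$, there is a smooth projective toric supervariety $X$ of odd dimension four, with $T$-equivariant line bundles $\L_0,\L_1,\L_2$, such that
$$S = \{a \in \NN \mid H^0(X,\L_0\otimes\L_1^a\otimes\L_2^b) \neq 0 \text{ for some } b \in \NN\}.$$
In particular, membership in the set on the right can be undecidable. In odd dimension at most three, every set of this form is eventually periodic.
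\end{corollary}

\begin{proof}
By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Davis}, there is an integer polynomial $f$ such that $a \in S$ if and only if $f(a,x)=0$ for some $x \in \NN^n$. Introducing variables for $a$ and for the intermediate products gives a system to which Proposition \ref{RealizationProp} applies.

In odd dimension at most three, the set is a projection of a polyhedral set by Theorem \ref{ThreeThm}. Such projections are polyhedral by Presburger's elimination of quantifiers (\cite{Woods}, Section 3), and polyhedral subsets of $\NN$ are eventually periodic.
\end{proof}

\end{document}
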